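\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\s}{\sigma}
\renewcommand{\a}{\alpha}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}

\begin{document}

\title[Fractional KPZ without smallness]{The stationary KPZ equation with fractional diffusion: existence without smallness and the threshold for measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem $(-\Delta)^su=|\n u|^q+\l\mu$ in a bounded $\mathcal C^2$ domain $\O\subset\ren$, with $u=0$ outside $\O$, $s\in(\frac12,1)$ and $\mu\ge0$. For every $q>1$ we show that there is a threshold $\l^*\in[0,\infty]$ such that a minimal weak solution exists for $\l<\l^*$ and no weak solution exists for $\l>\l^*$. We compute $\l^*$ up to constants independent of the measure $\mu$, which may be singular up to the boundary. The formula depends on whether $q<2s$, $q=2s$ or $q>2s$. For data in the optimal Lebesgue space it gives $\l^*=\infty$. For such data and $q\le2s$ the minimal solution belongs to $W^{1,q}_0(\O)$ for every $\l$.
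\end{abstract}

\maketitle

\section{Introduction.}

This paper deals with the solvability of the problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
(-\Delta)^s u &=& |\n u|^{q}+\l \mu & \text{ in }\O,\\
u&=&0 &\text{ in } \ren\setminus\O,\\
u&>&0 &\text{ in }\O.
\end{array}\right.
\end{equation}
Here $\O\subset\ren$, $N\ge2$, is a bounded $\mathcal C^2$ domain, $s\in(\frac12,1)$, $q>1$, $\l>0$, and
$$(-\Delta)^su(x)=a_{N,s}\,\text{P.V.}\int_{\ren}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy$$
is the operator with symbol $|\xi|^{2s}$. The datum $\mu\ne0$ is a nonnegative Radon measure with $\int_\O d^s\,d\mu<\infty$, where $d(x)=\operatorname{dist}(x,\partial\O)$. This is a stationary, fractional version of the growth model of \cite{KPZ}. Solutions are understood in the weak sense of Chen and V\'eron \cite{CV}, see Definition \ref{def}.

For $s=1$ it is classical that $\l$ has to be small and that $\mu$ has to be dominated by a capacity, see \cite{AlP} and \cite{HMV}. In $\ren$, Hansson, Maz'ya and Verbitsky \cite{HMV} showed that such a domination characterizes the admissible data.

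For $s<1$, Chen and V\'eron \cite{CV} solved \eqref{P} for small measures and $q<p_*:=\frac N{N-2s+1}$. The closest work to ours is that of Abdellaoui and Peral \cite{AP}. Their main existence results are stated under the three conditions
\begin{equation}\label{old}
q\le\frac s{1-s},\qquad \mu=f\in L^m(\O)\ \text{ with }\ m>\frac N{q'(2s-1)},\qquad \l\ \text{ small}.
\end{equation}
They also exclude solutions in $W^{1,q}_0(\O)$ for $q>\frac1{1-s}$, and ask about existence in the intermediate range. In $\ren$, de Borb\'on and Ochoa \cite{BO} proved that a capacitary condition is sufficient, and gave a partial converse. For a nonlocal gradient term the smallness of $\l$ can be necessary, see \cite{AFLY}.

For continuous data there is also a viscosity theory. The Dirichlet problem is solved in \cite{BCI} for $q\le2s$, and in \cite{DQT} for $2s<q<\frac s{1-s}$ under conditions on the data. For $q>2s$ the boundary values may be lost, see \cite{BT} and \cite{QR}. From this theory we take the idea that the exterior condition acts as a zero order term. In our setting it means that $M\chi_\O$ is a supersolution for any bounded datum, if $M$ is large.

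We determine when \eqref{P} is solvable, for all $q>1$ and all $\mu$. Theorem \ref{main} gives a number $\l^*\in[0,\infty]$ such that a minimal solution exists for $\l<\l^*$, no solution exists for $\l>\l^*$, and
$$\frac{c}{\Theta(\mu)+\Xi(\mu)}\le\l^*\le\frac{C}{\Theta(\mu)+\Xi(\mu)},$$
with $c,C$ depending only on $N,s,q,\O$. The quantity $\Theta(\mu)$ measures the concentration of $\mu$, relative to the $(2s-1,q')$-capacity, on shrinking balls. The quantity $\Xi(\mu)$ is a boundary term, which matters only if $q\le\frac{1+s}{2-s}$.

As a consequence, all three conditions in \eqref{old} can be relaxed. By Theorem \ref{leb}, \emph{for every $q>p_*$, every nonnegative $f\not\equiv0$ in $L^{\frac N{q'(2s-1)}}(\O)$ and every $\l>0$, problem \eqref{P} has a minimal solution}. The Lebesgue exponent cannot be lowered. There is a corresponding statement for $q\le p_*$. If $q\le2s$ this solution is in $W^{1,q}_0(\O)$ for all $\l$. If $q>2s$ the weak formulation is essential, because for large $\l$ no solution is in $W^{1,1}_0(\O)$.

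The monotone scheme of \cite{AP} yields only a supersolution when $q\ge2s$, and fixed point arguments need smallness. We use Perron's method instead, and prove directly that the least supersolution has no defect measure.

The paper is organized as follows. Section \ref{sec2} contains the linear tools and the \emph{a priori} estimates on supersolutions. In Section \ref{sec3} we prove a comparison principle for the least supersolution and deduce that it is a solution. In Section \ref{sec4} we estimate the threshold in the subcritical, critical and supercritical cases. Lebesgue data are treated in Section \ref{sec5}, and the loss of the boundary trace in Section \ref{sec6}. The last section lists some open problems.

\section{Preliminaries and auxiliary results.}\label{sec2}

Throughout the paper,
$$L=(-\Delta)^s,\qquad \a=2s-1,\qquad p=q'=\frac q{q-1},\qquad \beta=2s-\a p=\frac{q-2s}{q-1}.$$
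Unless otherwise stated, the constants $c,C$ and those implicit in $\approx$ depend only on $N,s,q,\O$. We write $(v)_B$ for the mean of $v$ on $B$, $\s_E$ for the restriction of a measure $\s$ to $E$, and $|\s|$ for its mass. The operator $L$ acts, in the sense of distributions, on the class $\mathcal L$ of functions integrable against $(1+|x|)^{-N-2s}$. Functions on $\O$ are extended by zero, but their gradient is always taken in $\O$. We fix a smooth function $\tilde d\approx d$ in $\O$ with $|D^j\tilde d|\le C_jd^{1-j}$, and we set
$$\kappa=L\chi_\O\approx d^{-2s}\ \text{ in }\O,\qquad v^*(x)=(v)_{B(x,d(x)/8)}.$$

Let $\M$ be the set of nonnegative Radon measures in $\O$ that integrate $d^s$, and let $G$ be the Green function of $L$ in $\O$. A \emph{potential} is a function $G\s=\int G(\cdot,y)\,d\s(y)$ with $\s\in\M$. It is integrable and $LG\s=\s$ in $\O$. We call $|\s|$ its \emph{mass}.

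\begin{Definition}\label{def}
For $\s\in\M$, the set $\Su(\s)$ of \emph{supersolutions} consists of the potentials $u\in W^{1,q}_{loc}(\O)$ with $Lu\ge|\n u|^q+\s$ in $\O$. A \emph{solution} of \eqref{P} is a function $u\in W^{1,q}_{loc}(\O)$ with $|\n u|^qd^s\in L^1(\O)$ and $u=G[|\n u|^q+\l\mu]$.
\end{Definition}

This is the integral form of \cite[Definition 1.1]{CV}. By convexity, the mean of an element of $\Su(\s_1)$ and an element of $\Su(\s_2)$ belongs to $\Su(\frac12(\s_1+\s_2))$.

We use three standard facts of potential theory, see \cite{BH}.
\begin{enumerate}
\item[(P1)] (Riesz decomposition.) If $Lv\ge0$ in $\O$ and $0\le v\le h$ for a potential $h$, then $v$ is a potential.
\item[(P2)] If $v\in L^1$ has compact support in $\O$ and $Lv$ is a signed measure in $\O$, then this measure is finite and $v=G[Lv]$.
\item[(P3)] (Domination principle.) If $F\ge0$ is a function, $h$ is a potential and $GF\le h$ on $\{F>0\}$, then $GF\le h$ in $\O$.
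\end{enumerate}
By \cite{CS}, \cite{Ku} and \cite{BKN},
\begin{equation}\label{green}
\begin{gathered}
G(x,y)\approx\frac1{|x-y|^{N-2s}}\Big(1\wedge\frac{d(x)}{|x-y|}\Big)^s\Big(1\wedge\frac{d(y)}{|x-y|}\Big)^s,\\
|\n_xG(x,y)|\le \frac{C\,G(x,y)}{|x-y|\wedge d(x)}.
\end{gathered}
\end{equation}
We define
$$D(x,y)=|x-y|+d(x)+d(y),\qquad \K(x,y)=\frac{d(x)^sd(y)^s}{D(x,y)^N},$$
and $\K\s=\int\K(\cdot,y)\,d\s(y)$. Then $\K\le CG$, and $\K\approx G$ when $|x-y|\ge d(x)/4$. The function $D$ satisfies the triangle inequality, and
\begin{equation}\label{vol}
\int_{\{y\in\O:\,D(x,y)\le R\}}d(y)^{-b}\,dy\le C_bR^{N-b},\qquad 0\le b<1.
\end{equation}
A positive function $F$ is called \emph{slowly varying} if $F(x)\approx F(y)$ for $|x-y|\le d(x)/2$. Examples are $\K\s$ and the powers of $d$.

\begin{Lemma}\label{lin}
Let $\s\in\M$, and let $F\in\M$ be a slowly varying function.
\begin{enumerate}
\item[(a)] $(G\s)^*\approx\K\s$ and $\s(B(x,d(x)/2))\le Cd(x)^{N-2s}\K\s(x)$.
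\item[(b)] $GF\approx\K F\ge c\,d^{2s}F$ and $|\n GF|\le C\,\K F/d$.
\item[(c)] $\K[d^{-b}]\approx d^{2s-b}$ for each fixed $b\in(s,1+s)$. In particular $|\s|\approx\int_\O d^{-2s}G\s\,dx$.
\item[(d)] $F_\s(x):=\int d(y)^{2s}D(x,y)^{-N-2s}d\s(y)$ is slowly varying and $GF_\s\approx\K\s$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Parts (a) and (b) follow from \eqref{green} by splitting the integrals at $|x-y|=d(x)/2$. Part (c) follows from (b) and \eqref{vol}, the last assertion by taking $b=2s$.

For (d) it suffices to show that
$$\int_\O d(z)^sD(x,z)^{-N}D(z,y)^{-N-2s}dz\approx d(y)^{-s}D(x,y)^{-N}.$$
The ball $B(y,d(y)/2)$ gives the lower bound. The set where $D(x,z)\ge D(x,y)/2$ contributes at most $CD(x,y)^{-N}\int D(z,y)^{-N-s}dz\le CD(x,y)^{-N}d(y)^{-s}$. On its complement $D(z,y)\ge D(x,y)/2$, and the contribution is at most $CD(x,y)^{-N-s}$.
\end{proof}

By (c) and (P1), $\chi_\O$ is a potential.

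We also need the mean value kernel of Silvestre \cite[Section 2.2]{Si}. Subtract from the fundamental solution of $L$ the $\mathcal C^{1,1}$ function that agrees with it outside $B_1$ and is a paraboloid in $B_1$. The difference $k\ge0$ is supported in $\overline B_1$ and satisfies
$$|\n k|\le C|x|^{\a-N},\qquad Lk=\delta_0-\gamma,\qquad \gamma\approx(1+|x|)^{-N-2s}.$$
We put $k_\rho=\rho^{2s-N}k(\cdot/\rho)$ and $\gamma_\rho=\rho^{-N}\gamma(\cdot/\rho)$, so that $Lk_\rho=\delta_0-\gamma_\rho$.

\subsection{Trace constants}
Let $I\s(x)=\int|x-y|^{\a-N}d\s(y)$.

\begin{Definition}
For a ball $B$ and a measure $\s\ge0$, we denote by $[\s]_B\in[0,\infty]$ the least constant such that
$$\int_B(Ig)^p\,d\s\le[\s]_B\int_Bg^p\,dx\quad\text{ for all }g\ge0\text{ vanishing outside }B.$$
\end{Definition}

If $\a p<N$, then $[\s]_B$ is comparable with the supremum of $\s(E)/\operatorname{cap}_{\a,p}(E)$ over compact sets $E\subset B$, see \cite[Chapter 7]{AH}. We shall not use this fact. The constant $[\s]_B$ increases with $B$ and with $\s$. By duality it is also the least constant in
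\begin{equation}\label{dual}
\int_B\big(I(g\s_B)\big)^q\,dx\le[\s]_B^{q-1}\int_Bg^q\,d\s,\qquad g\ge0.
\end{equation}
Both the equation $Lu=|\n u|^q+\s$ and the trace constants are invariant under the scaling
\begin{equation}\label{scal}
u\mapsto r^{-\beta}u(x_0+r\,\cdot),\qquad \s\mapsto r^{\a p-N}\s(x_0+r\,\cdot).
\end{equation}
The next lemma is a local form of known results, see \cite{MV}, \cite{VW} and \cite{AH}.

\begin{Lemma}\label{trace}
Let $\s$ be concentrated on a ball $B$ of radius $r$, and let $P=I\s$, $Q=P^q\chi_B$.
\begin{enumerate}
\item[(a)] If $[\s]_B\le1$, then $\int Q\le|\s|$, $IQ\le CP$ in $\ren$, and
$$\s(B_t(x))+\int_{B_t(x)}Q\le Ct^{N-\a p}\quad\text{ for all }x\text{ and all }t\le4r.$$
\item[(b)] If $W\in L^q(B)$ satisfies $W\ge P$ and $I(W^q\chi_B)\le AW$ a.e.\ in $B$, then $[\s]_B\le C(A)$.
\item[(c)] If $\s$ is finite and concentrated on $E\subset B$, then
$$[\s]_{9B}^{q-1}\le C\sup_{E}\mathcal W\s,\qquad \mathcal W\s(x)=\int_0^{4r}\big(t^{\a p-N}\s(B_t(x))\big)^{q-1}\frac{dt}t.$$
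\end{enumerate}
\end{Lemma}
\begin{proof}
By scaling, $B=B_1$.

(a) The mass of $\s$ is finite, and \eqref{dual} gives $\int_B(I\s_E)^q\le\s(E)$ for all $E$. For $E=B$ this is $\int Q\le|\s|$. For $E=B_t(x)$ with $t\le8$, integrating only over $B\cap B_{2t}(x)$, we get $\s(B_t(x))\le Ct^{N-\a p}$. Thus $e(t)=t^{\a-N}\s(B_t(x))$ satisfies $t^\a e(t)^{q-1}\le C$ for $t\le8$. Splitting $\s$ at $\partial B_{2t}(x)$,
$$\int_{B_t(x)}Q\le C\s(B_{2t}(x))+Ct^N\Big(\int_t^\infty e(\tau)\frac{d\tau}\tau\Big)^q,$$
which is at most $Ct^{N-\a p}$ for $t\le4$. Note that $P(x)\approx\int_0^\infty e(t)\,dt/t$. For $|x|<2$, the last display and the one-dimensional Hardy inequality give
\begin{align*}
IQ(x)&\le CP(x)+C\int_0^4t^\a\Big(\int_t^8e(\tau)\frac{d\tau}\tau\Big)^q\frac{dt}t\\
&\le CP(x)+C\int_0^8t^\a e(t)^q\frac{dt}t\le CP(x).
\end{align*}
For $|x|\ge2$ the same bound follows from $\int Q\le|\s|$.

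(b) Let $g\ge0$ be bounded and vanish outside $B$. Comparing with a nearest point of $\{Ig\le t\}$, we see that $I(g\chi_{\{Ig\le t\}})\le2^Nt$ everywhere. The choice $t=2^{-N-1}Ig(x)$ then yields $(Ig)^p\le CI(g(Ig)^{p-1})$. Hence the finite number $X=\int_B(Ig)^pW^q$ satisfies
$$X+\int(Ig)^pd\s\le C(A+1)\int_Bg(Ig)^{p-1}W\le C(A+1)\|g\|_pX^{1/q},$$
and (b) follows.

(c) If $\a p>N$, then $[\s]_{9B}\le C|\s|$ by H\"older's inequality, and the claim is clear. If $\a p\le N$, Wolff's inequality \cite[Theorem 4.5.2]{AH} gives $\int_{9B}(I\nu)^q\le C\int\mathcal W\nu\,d\nu$ for every measure $\nu\ge0$ on $B$. Take $\nu=g\s$. We have $\mathcal W\nu\le(M_\s g)^{q-1}\mathcal W\s$, where $M_\s$ is the centered maximal operator of $\s$. Since $M_\s$ is bounded in $L^q(\s)$ with a constant $C(N,q)$, we conclude by \eqref{dual}.
\end{proof}

\begin{Lemma}\label{block}
Let $\s$ be concentrated on $B=B_\rho(x_0)$, with $[\s]_{2B}\le1$. Put $Q=(I\s)^q\chi_{2B}$ and $F=|\s|\rho^{2s}(\rho+|x-x_0|)^{-N-2s}$. There are $w_1,w_2\in W^{1,q}(\ren)$, supported in $\overline{3B}$, such that in $\ren$
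\begin{gather}
w_1\ge0,\qquad \s+c|\n w_1|^q-CF\le Lw_1\le\s+Q,\label{w1}\\
\int w_2\ge c|\s|\rho^{2s},\qquad Lw_2\le\s-c|\n w_2|^q-cF.\label{w2}
\end{gather}
\end{Lemma}
\begin{proof}
Since $\int Q\le|\s|$, we can fix $\e\in(0,\frac12)$, independent of $\s$ and $\rho$, such that $\gamma_\rho*(\s\pm\e Q)\approx F$. Let $w_1=k_\rho*(\s+\e Q)$ and $w_2=k_\rho*(\s-\e Q)$. By Lemma \ref{trace}(a), $|\n w_i|\le C\chi_{3B}I\s$ and $|\s|\le C\rho^{N-\a p}$. The latter gives $(I\s)^q\le C|\s|\rho^{-N}$ in $3B\setminus2B$. Therefore $|\n w_i|^q\le C(Q+F)$, and it remains to use $Lk_\rho=\delta_0-\gamma_\rho$.
\end{proof}

\subsection{Some technical results}
Any two points $x,y\in\O$ are joined by a Whitney chain $x=z_0,\dots,z_n=y$. Writing $d_i=d(z_i)$, this means that:
\begin{itemize}
\item $|z_{i+1}-z_i|\le d_i/8$ and $d_i\le CD(x,y)$;
\item for each $i$, either $D(x,z_i)\le Cd_i$ or $D(y,z_i)\le Cd_i$;
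\item for each $t>0$, at most $C$ indices satisfy $t\le d_i\le2t$.
\end{itemize}
To build it, move from $x$ inwards to a depth comparable with $D(x,y)$, cross over, and descend to $y$. The balls $B_i=B(z_i,d_i/2)$ have bounded overlap, and by the Poincar\'e inequality
\begin{equation}\label{chain}
|v^*(z_{i+1})-v^*(z_i)|\le Cd_i\,(|\n v|)_{B_i}.
\end{equation}

\begin{Lemma}\label{hardy}
Let $q<1+s$ and $0\le v\in W^{1,q}_{loc}(\O)$. Then
$$\K[(v^*/d)^q]\le C\,\K[|\n v|^q]+C\,(v^*)^qd^{2s-q}\quad\text{ in }\O.$$
\end{Lemma}
\begin{proof}
Fix $x\in\O$ and $0<\e<\min\{q-s,1+s-q\}$. We sum \eqref{chain} and apply H\"older's inequality separately to the two kinds of indices. This gives
$$|v^*(y)-v^*(x)|^q\le C\int_\O\frac{|\n v(z)|^q}{d(z)^{N-q}}\Big[\chi_{S_1}\frac{D(x,y)^\e}{d(z)^\e}+\chi_{S_2}\frac{d(z)^\e}{d(y)^\e}\Big]dz,$$
where
$$S_1=\{D(x,z)\le Cd(z)\le C'D(x,y)\},\qquad S_2=\{D(y,z)\le Cd(z)\le C'D(x,y)\}.$$
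Fix $z$ and integrate the bracket against $d(y)^{s-q}D(x,y)^{-N}dy$. On $S_1$ we have $d(z)\approx D(x,z)$, and \eqref{vol} gives
$$d(z)^{-\e}\int_{\{D(x,y)\ge cd(z)\}}d(y)^{s-q}D(x,y)^{\e-N}dy\le Cd(z)^{s-q}.$$
On $S_2$ we have $D(x,z)\le CD(x,y)$, and \eqref{vol} gives
$$d(z)^\e\int_{\{D(y,z)\le Cd(z)\}}d(y)^{s-q-\e}dy\le Cd(z)^{N+s-q}.$$
So both terms contribute at most $Cd(z)^{N+s-q}D(x,z)^{-N}$. It follows that
$$\K\big[|v^*-v^*(x)|^qd^{-q}\big](x)\le C\K[|\n v|^q](x).$$
We conclude by Lemma \ref{lin}(c) with $b=q$.
\end{proof}

For $\s\in\M$ we define, with the convention $\langle0\rangle=0$,
$$\|\s\|_*=\sup_{x\in\O}[\s]_{B(x,d(x)/8)},\qquad \langle\s\rangle=\sup_\O\Big(\frac{\K[(\K\s/d)^q]}{\K\s}\Big)^{\frac1{q-1}}.$$
Both quantities are homogeneous of degree one in $\s$. Conditions of the second type, and results like the next lemma, are familiar for semilinear equations, see \cite{BC}, \cite{KV} and \cite{BHNV}.

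\begin{Lemma}\label{dom}
Let $E\subset\O$ be measurable, let $v$ be slowly varying, and let $\s\in\M$. If $\K\s\le v$ in $\O$ and $\K[(v/d)^q]\le Av$ on $E$, then $\K[\chi_E(\K\s/d)^q]\le CA\,\K\s$ in $\O$.
\end{Lemma}
\begin{proof}
Let $\s\neq0$, $h=\K\s$ and $E_j=E\cap\{2^j\le v/h<2^{j+1}\}$ for $j\ge0$. On $E_j$, by Lemma \ref{lin}(b) and (d),
$$G[\chi_{E_j}(h/d)^q]\le2^{-jq}G[(v/d)^q]\le CA2^{-jq}v\le CA2^{-j(q-1)}GF_\s.$$
By (P3) the resulting inequality holds in all of $\O$. Now sum over $j$.
\end{proof}

\begin{Lemma}\label{angle}
Let $\s\in\M$, and fix a ball $B_\O\supset\O$.
\begin{enumerate}
\item[(a)] If $\frac{1+s}{2-s}<q<\frac s{1-s}$, then $\langle\s\rangle\le C\|\s\|_*$.
\item[(b)] If $q<2s$, then $\langle\s\rangle\le C[\s]_{B_\O}$.
\end{enumerate}
\end{Lemma}
Note that $\frac{1+s}{2-s}<2s<\frac s{1-s}$.
\begin{proof}
(a) The hypothesis means that $s<\a p<1+s$. If $\|\s\|_*\le1$, then $\s(B(x,d(x)/8))\le Cd(x)^{N-\a p}$, so $\K\s\le C\K[d^{-\a p}]\le Cd^\beta$. Since $(d^\beta/d)^q=d^{-\a p}$, Lemma \ref{dom} applies with $E=\O$ and $v=Cd^\beta$.

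(b) Let $[\s]_{B_\O}\le1$, $\tilde\s=\s+(I\s)^q\chi_\O$ and $v=|\cdot|^{2s-N}*\tilde\s$. By Lemma \ref{trace}(a), $|\n v|^q\le C\tilde\s$ in $\O$. By the same lemma, and since $\beta<0$,
$$c\,\K\tilde\s(x)\le v^*(x)\approx\int\frac{d\tilde\s(y)}{(d(x)+|x-y|)^{N-2s}}\le Cd(x)^\beta.$$
As $\beta(q-1)=q-2s$, Lemma \ref{hardy} gives $\K[(v^*/d)^q]\le Cv^*$. Apply Lemma \ref{dom} to a multiple of $v^*$.
\end{proof}

\subsection{Some estimates on supersolutions}
In this subsection $u\in\Su(0)$ and $\omega=Lu$. Thus $\omega\ge|\n u|^q$ and $u^*\approx\K\omega$. Constants that depend on $u$ are written $C_u$.

\begin{Lemma}\label{KO}
In $\O$ we have
$$u^*\le\begin{cases}C_u+Cd^\beta&\text{ if }q<2s,\\ (C_u+C|\log d|)^p&\text{ if }q=2s,\\ C_u&\text{ if }q>2s.\end{cases}$$
\end{Lemma}
\begin{proof}
Join $x$ by a chain to a point $y$ where $d$ is maximal. Then $d_i\ge cd(x)$ for all $i$. By Lemma \ref{lin}(a), $(|\n u|)_{B_i}\le C(d_i^{-2s}u^*(z_i))^{1/q}$. Since $u^*(z_{i+1})\approx u^*(z_i)$, \eqref{chain} yields
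$$|u^*(z_{i+1})^{1/p}-u^*(z_i)^{1/p}|\le Cd_i^{1-2s/q}.$$
It remains to sum over $i$.
\end{proof}

For $v\in\mathcal L\cap W^{1,1}_{loc}(\O)$ we set
$$T_r(v,x)=\int_{\ren}\frac{|v(y)-(v)_{B_r(x)}|}{(r+|x-y|)^{N+2s}}\,dy.$$
The Poincar\'e inequality on the balls $B_{2^jr}(x)$, together with $\a>0$, gives
\begin{equation}\label{tail}
T_r(v,x)\le Cr^{-\a}\sup_{r\le t\le R}(|\n v|)_{B_t(x)}+CT_R(v,x),\qquad r\le R<d(x).
\end{equation}

\begin{Proposition}\label{local}
Let $x\in\O$ and $r\le d(x)/8$. If $r^{\a p}d(x)^{-2s}u^*(x)\le A$, then $[\omega]_{B_r(x)}\le C(A)$.
\end{Proposition}
\begin{proof}
Write $R=d(x)/8$ and $T_t=T_t(u,x)$. In $B_R(x)$ we have $\gamma_R*u=u-k_R*\omega\le u$. Averaging over this ball gives $T_R\le CR^{-2s}u^*(x)\le CAr^{-\a p}$. Testing $Lu=\omega$ with a cut-off function supported in $B_{6t}(x)$ gives
$$\int_{B_{5t}(x)}|\n u|^q\le\omega(B_{5t}(x))\le Ct^NT_t,\qquad t\le R.$$
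By \eqref{tail}, the finite number $S=\sup_{r\le t\le R}T_t$ satisfies $S\le Cr^{-\a}S^{1/q}+CT_R$. Hence $T_r\le C(A)r^{-\a p}$.

From now on constants may depend on $A$. By \eqref{scal} we may assume that $x=0$ and $r=1$, so that $T_1+\omega(B_5)\le C$. Let $v=u-(u)_{B_1}$. Take cut-off functions $\eta\in\mathcal C_0^\infty(B_5)$ and $\zeta\in\mathcal C_0^\infty(B_3)$, equal to $1$ on $B_4$ and on $B_2$ respectively. Then $\|\eta v\|_{W^{1,q}(\ren)}\le C$. For $\psi\in\mathcal C_0^\infty(B_1)$,
\begin{align*}
\int\psi\, I(\zeta\omega)&=\int v\,L(\zeta I\psi)\\
&=\int\eta v\,L(I\psi)-\int\eta v\,L((1-\zeta)I\psi)+\int(1-\eta)v\,L(\zeta I\psi).
\end{align*}
We have $\|(1-\zeta)I\psi\|_{\mathcal C^2}\le C\|\psi\|_1$, and $|L(\zeta I\psi)(y)|\le C\|\psi\|_1|y|^{-N-2s}$ for $|y|\ge4$. So the last two integrals are bounded by $C\|\psi\|_1$. Since $L(I\psi)=c(-\Delta)^{1/2}\psi$, we obtain
$$W:=1+I(\zeta\omega)\le C+C|(-\Delta)^{1/2}(\eta v)|\quad\text{ a.e.\ in }B_1.$$
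The Riesz transforms are bounded in $L^q$, and also in $L^q$ with the $A_1$ weights $|y-\cdot|^{\a-N}$, uniformly in $y$ (see \cite[Chapter V]{St}). Hence $W\in L^q(B_1)$, and in $B_1$
$$I(W^q\chi_{B_1})\le C+CI(|\n(\eta v)|^q)\le C+CI(|\n u|^q\chi_{B_2})\le CW.$$
Lemma \ref{trace}(b) finishes the proof.
\end{proof}

\section{Comparison principle and applications}\label{sec3}

In this section we prove the following result, which needs no condition on $q>1$ or on $\mu\in\M$.

\begin{Theorem}\label{perron}
Assume that $\Su(\l'\mu)\ne\emptyset$, and let $0<\l<\l'$. Then $\Su(\l\mu)$ has a least element, and this element is a solution of \eqref{P}.
\end{Theorem}

\subsection{The least supersolution}
We need Kato's inequality with its nonlocal remainder. For $g\ge0$ let $Jg(x)=a_{N,s}\int g(y)|x-y|^{-N-2s}dy$. We write $Y=Y^+-Y^-$.

\begin{Lemma}\label{kato}
Let $O$ be open, $v,Y\in\mathcal L$, $F_0,F_1\in L^1_{loc}(O)$, and let $\s$ be a Radon measure in $O$. If $Lv\ge F_0+\s$ and $L(v+Y)\ge F_1+\s$ in $O$, then
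$$L(v-Y^-)\ge\s+F_0\chi_{\{Y\ge0\}}+(F_1+JY^+)\chi_{\{Y<0\}}\quad\text{ in }O.$$
\end{Lemma}
\begin{proof}
For $Y$ smooth and $\phi$ concave and of class $\mathcal C^2$,
\begin{multline}\label{conc}
L\phi(Y)(x)=\phi'(Y(x))\,LY(x)\\
+a_{N,s}\int\frac{\phi(Y(x))+\phi'(Y(x))(Y(y)-Y(x))-\phi(Y(y))}{|x-y|^{N+2s}}\,dy,
\end{multline}
and the numerator is nonnegative. Assume that $0\le\phi'\le1$. If all the data are smooth, $L(v+\phi(Y))$ is then at least $\s+(1-\phi'(Y))F_0+\phi'(Y)F_1$ plus the last term of \eqref{conc}. By mollification, dominated convergence and Fatou's lemma, the same holds in general. Finally let $\phi(t)\to-t^-$ uniformly, with $\phi'\to\chi_{(-\infty,0)}$ pointwise. Where $Y(x)<0$ the numerator tends to $Y^+(y)$, and Fatou's lemma applies again.
\end{proof}

By Lemma \ref{kato} and (P1), the nonempty set $\Su(\l\mu)$ is closed under taking the minimum of two elements. So it contains a decreasing sequence $u_n$ along which the integral tends to its infimum over $\Su(\l\mu)$. Let $u=\lim u_n$. Testing with cut-off functions shows that $\n u_n$ is bounded in $L^q_{loc}(\O)$. By weak lower semicontinuity and (P1), $u\in\Su(\l\mu)$. For any $v\in\Su(\l\mu)$ we have $\int\min\{u,v\}\ge\int u$, so $u$ is the least element. We have to show that the measure
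$$\nu=Lu-|\n u|^q-\l\mu\ge0$$
vanishes.

Multiplying an element of $\Su(\l'\mu)$ by $\l/\l'$, we get a potential $U$ with
$$LU\ge\Lambda|\n U|^q+\l\mu,\qquad \Lambda=(\l'/\l)^{q-1}>1.$$
We put $Z=U-u\ge0$, and fix $C_0$ such that $|\xi+\xi'|^q\le\Lambda|\xi|^q+C_0|\xi'|^q$ for all $\xi,\xi'\in\ren$. The point of the next lemma is that $K$ is arbitrary.

\begin{Lemma}[Comparison principle]\label{comp}
Let $B\subset\subset\O$ be a ball and let $K,g\ge0$ be constants. Suppose that $\varphi\in\mathcal L\cap W^{1,q}(B)$ satisfies
$$L\varphi\ge C_0|\n\varphi|^q-K\nu-g\quad\text{ in }B.$$
Let $Y=Z+\varphi$. If $Y\ge0$ a.e.\ outside a compact subset of $B$, and $JY^+\ge g$ a.e.\ in $B$, then $Y\ge0$ a.e.\ in $\ren$.
\end{Lemma}
\begin{proof}
In $B$ we have $L(U+\varphi)\ge|\n(U+\varphi)|^q+\l\mu-K\nu-g$. Take $t=1/(1+K)$. Since $u+tY=(1-t)u+t(U+\varphi)$, the terms with $\nu$ cancel, and by convexity
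$$L(u+tY)\ge|\n(u+tY)|^q+\l\mu-tg\quad\text{ in }B.$$
By Lemma \ref{kato}, $v=u-tY^-$ satisfies $Lv\ge|\n v|^q+\l\mu$ in $B$. The same holds off the support of $Y^-$, where $Lv=Lu+tJY^-$. By (P2) applied to $Y^-$, $v$ is a potential. Thus $v\in\Su(\l\mu)$, so $v\ge u$ and $Y^-=0$.
\end{proof}

\subsection{An estimate for the defect measure}
Fix a ball $B_0=B_R(x_0)$ with $32R\le d(x_0)$. In the rest of this section constants may depend on $u$, $U$, $C_0$ and $B_0$. By Proposition \ref{local}, $[Lu]_{4B_0}$ and $[LU]_{4B_0}$ are finite. Hence $[\nu]_{4B_0}<\infty$, and by Lemma \ref{trace}(a)
\begin{equation}\label{morrey}
(|\n Z|)_{B_t(y)}\le Ct^{-\frac\a{q-1}}\quad\text{ if }B_t(y)\subset4B_0.
\end{equation}

\begin{Lemma}\label{key}
Let $x\in B_0$ and $r\le R/10$. Assume that $0\le\s\le K\nu$ for some $K$, and that $[\s]_{B_{2r}(x)}\le1$. Then
$$\s(B_r(x))\le Cr^NT_r(Z,x),$$
with $C$ independent of $x,r,\s$ and $K$.
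\end{Lemma}
\begin{proof}
Lemma \ref{comp} and \eqref{morrey} are invariant under \eqref{scal}, so we take $x=0$ and $r=1$. By \eqref{tail} and \eqref{morrey}, $T_1:=T_1(Z,0)\le C$ after scaling. Let $z=Z-(Z)_{B_1}$, and fix any $\tau\in(T_1,T_1+1]$. We must prove that $\s(B_1)\le C\tau$.

\textsc{First step.} We show that $z\ge-C\tau$ a.e.\ in $B_5$.

The function $M(t)=\operatorname{ess\,sup}_{B_t}z^-$ is bounded, because $Z\ge0$. By the usual iteration lemma \cite[Lemma 6.1]{Gi}, it suffices to find $C_1\ge1$ such that
\begin{equation}\label{iter}
M(t)\le\tfrac34M(t+h)+C_1\tau h^{-Nq}\quad\text{ for }5\le t<t+h\le6.
\end{equation}
Put $M=M(t+h)$. We may assume that $M>C_1\tau h^{-Nq}$. Let $\eta\in\mathcal C_0^\infty(B_{t+h/3})$ be a standard cut-off function equal to $1$ on $B_t$, and define
$$Y=z+M-\tfrac M4\eta+z^-\chi_{\ren\setminus B_{t+h}},\qquad \varphi=Y-Z,\qquad B=B_{t+h/2}.$$
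Then $Y\ge0$ off the support of $\eta$, and $Y\ge z+\frac34M$ everywhere. In $B$ we have $|\n\varphi|\le CM/h$ and
$$L\varphi\ge-CMh^{-2s}-C\tau h^{-N-2s}\ge-CMh^{-2s}.$$
Thus $L\varphi\ge C_0|\n\varphi|^q-g$ in $B$, with $g=C_2M(h^{-2s}+M^{q-1}h^{-q})$.

Let $y\in B$ and $\rho\le1$. By the definition of $\tau$, and by \eqref{morrey} with the Poincar\'e inequality,
$$|(z)_{B_\rho(y)}|\le C_3\min\big\{\tau\rho^{-N},\rho^{-\frac\a{q-1}}\big\}.$$
The constants $C_2$ and $C_3$ do not depend on $C_1$. Choose
$$\rho=\min\Big\{\Big(\frac{2C_3\tau}M\Big)^{\frac1N},\Big(\frac{2C_3}M\Big)^{\frac{q-1}\a}\Big\}\le\Big(\frac{2C_3}{C_1}\Big)^{\frac1N}h^q.$$
If $C_1\ge2C_3$, then $\rho\le1$ and $(Y)_{B_\rho(y)}\ge M/4$. Therefore $JY^+(y)\ge cM\rho^{-2s}$. Moreover,
$$\rho^{-2s}\ge cC_1^{2s/N}h^{-2s}\qquad\text{and}\qquad\rho^{-2s}=\rho^{-\a}\rho^{-1}\ge cC_1^{1/N}M^{q-1}h^{-q}.$$
So $JY^+\ge g$ in $B$ if $C_1$ is large. Lemma \ref{comp} gives $Y\ge0$. Hence $z\ge-\frac34M$ in $B_t$, which proves \eqref{iter}.

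\textsc{Second step.} Let $w_2$ be given by Lemma \ref{block} for the measure $\s_{B_1}$. Define
$$Y=z+M(5)-\e w_2+z^-\chi_{\ren\setminus B_5},\qquad\varphi=Y-Z.$$
Then $Y\ge0$ outside $\overline B_3$. For a small $\e>0$, depending only on $C_0$, $q$ and the constant in \eqref{w2},
$$L\varphi\ge C_0|\n\varphi|^q-\e K\nu+c\,\e\,\s(B_1)-C\tau\quad\text{ in }B_4.$$
If $c\,\e\,\s(B_1)\le C\tau$ we are done. Otherwise Lemma \ref{comp} applies with $g=0$, so $Y\ge0$. Integrating over $B_4$ and using the first step,
$$c\,\e\,\s(B_1)\le\e\int w_2\le\int_{B_4}(z+M(5))\le C\tau.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{perron}}
It remains to show that $\nu(B_0)=0$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and let
$$H=\big(1+\mathcal M(|\n Z|\chi_{4B_0})\big)^{q-1}\chi_{4B_0}\in L^p(\ren).$$
For $x\in B_0$ and $t\le R$, \eqref{tail} gives $(t^{\a p}T_t(Z,x))^{q-1}\le Ct^\a\inf_{B_t(x)}H$. Hence, for $r\le R/40$,
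\begin{equation}\label{er}
\int_0^{4r}\big(t^{\a p}T_t(Z,x)\big)^{q-1}\frac{dt}t\le Ce_r(x),\qquad e_r(x)=\int_{B_{4r}(x)}\frac{H(y)\,dy}{|x-y|^{N-\a}}.
\end{equation}
Since $[\nu]_{4B_0}<\infty$, the potential $IH$ is finite $\nu$-a.e.\ in $B_0$. So $e_r\downarrow0$ $\nu$-a.e.\ in $B_0$ as $r\downarrow0$.

Suppose that $\nu(B_0)>0$, and let $\e>0$. We can find $r\le R/40$, a ball $B$ of radius $r$ centered in $B_0$, and a compact set $E\subset B\cap B_0$, such that $\nu(E)>0$ and $e_r\le\e$ on $E$. Then $0<[\nu_E]_{9B}<\infty$, and we put $\s=\nu_E/[\nu_E]_{9B}$. For $x\in E$ and $t\le4r$ we have $B_{2t}(x)\subset9B$, so Lemma \ref{key} gives $\s(B_t(x))\le Ct^NT_t(Z,x)$. By Lemma \ref{trace}(c) and \eqref{er},
$$1=[\s]_{9B}^{q-1}\le C\e,$$
with $C$ independent of $\e$. This is a contradiction. \qed

\section{The threshold of existence via potential theory}\label{sec4}

For small $\theta>0$ we define
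$$r_\theta(x)=\begin{cases}\frac18\min\{\theta,d(x)\}&\text{ if }q<2s,\\[1mm]
d(x)\big(\log\frac1{\theta d(x)}\big)^{-1/\a}&\text{ if }q=2s,\\[1mm]
\theta\,d(x)^{\frac{2s}{\a p}}&\text{ if }q>2s.\end{cases}$$
These functions are $1$-Lipschitz, satisfy $r_\theta\le d/8$, and decrease to zero uniformly as $\theta\downarrow0$. Let $\mu^t$ be the restriction of $\mu$ to $\{d<t\}$. We set
$$\Theta(\mu)=\lim_{\theta\to0}\,\sup_{x\in\O}\,[\mu]_{B(x,r_\theta(x))},\qquad
\Xi(\mu)=\begin{cases}\limsup\limits_{t\to0}\,\langle\mu^t\rangle&\text{ if }q<2s,\\ 0&\text{ if }q\ge2s.\end{cases}$$
The main result of the paper is the following.

\begin{Theorem}\label{main}
Let $q>1$ and $\mu\in\M$, $\mu\ne0$. There is $\l^*\in[0,\infty]$ such that problem \eqref{P} has a minimal solution for $0<\l<\l^*$ and has no solution for $\l>\l^*$. Moreover,
\begin{equation}\label{two}
\frac c{\Theta(\mu)+\Xi(\mu)}\le\l^*\le\frac C{\Theta(\mu)+\Xi(\mu)},
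\end{equation}
where $c,C>0$ depend only on $N,s,q,\O$. In particular, \eqref{P} is solvable for some $\l>0$ if and only if $\Theta(\mu)+\Xi(\mu)<\infty$, and for all $\l>0$ if and only if $\Theta(\mu)=\Xi(\mu)=0$.
\end{Theorem}

We define $\l^*=\sup\{\l\ge0:\Su(\l\mu)\ne\emptyset\}$. By Theorem \ref{perron}, only \eqref{two} has to be proved.

\begin{proof}[Proof of the upper bound]
Let $u\in\Su(\l\mu)$ and $\omega=Lu\ge\l\mu$. In each of the three cases, Lemma \ref{KO} shows that $r_\theta^{\a p}d^{-2s}u^*\le C$ in $\O$ as soon as $\theta$ is small, depending on $u$. Proposition \ref{local} then gives $\l\Theta(\mu)\le C$.

Assume now that $q<2s$, and let $v=\K\omega\approx u^*$. By Lemma \ref{KO} there is $t_0>0$ such that $v\le Cd^\beta$ on $E=\{d<t_0\}$. By Lemma \ref{hardy}, $\K[(v/d)^q]\le Cv$ on $E$. Lemma \ref{dom} with $\s=\l\mu^t$ gives
$$\K[\chi_E(\K\s/d)^q]\le C\K\s.$$
Put $\e_t=\int d^sd\s$. We have $\K\s\le C(t_0)\e_t$ outside $E$, and $\K\s\ge c\,\e_td^s$ in $\O$. Therefore
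$$\K[\chi_{\O\setminus E}(\K\s/d)^q]\le C(t_0)\e_t^qd^s\le C(t_0)\e_t^{q-1}\K\s.$$
Since $\e_t\to0$ as $t\to0$, we obtain $\l\Xi(\mu)\le C$.
\end{proof}

By homogeneity, the lower bound amounts to the implication
\begin{equation}\label{goal}
\Theta(\mu)+\Xi(\mu)<1\quad\Longrightarrow\quad\Su(c\mu)\ne\emptyset.
\end{equation}
In all three cases the supersolution comes from the next lemma.

\begin{Lemma}\label{glue}
Let $r$ be a $1$-Lipschitz function with $0<r\le d/8$ in $\O$. Let $\s\in\M$ satisfy $[\s]_{B(x,r(x))}\le1$ for all $x\in\O$. Then
\begin{equation}\label{F}
F(x):=\int_\O\frac{r(y)^{2s}\,d\s(y)}{(r(y)+|x-y|)^{N+2s}}\le C\int_\O\frac{r(y)^\beta\,dy}{(r(y)+|x-y|)^{N+2s}}.
\end{equation}
Assume that a potential $V$ satisfies $LV\ge F$ and $|\n V|^q\le A\,LV$ in $\O$. Then $\Su(c\s)$ has an element, for some $c=c(A)>0$. This element has finite mass if $\s$ and $V$ do.
\end{Lemma}
\begin{proof}
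By the Vitali covering lemma, $\O$ is covered by balls $B_j=B(x_j,\rho_j)$, $\rho_j=r(x_j)/10$, such that the balls $\frac15B_j$ are disjoint. Since $r\approx\rho_j$ on $4B_j$, the family $\{4B_j\}$ is locally finite and has bounded overlap. Write $\s=\sum\s_j$ with $\s_j\ge0$ concentrated on $B_j$. Let $Q_j$, $F_j$ and $w_{1,j}$ be associated with $\s_j$ by Lemma \ref{block}. Then $\sum F_j\approx F$, and \eqref{F} follows from $|\s_j|\le C\rho_j^{N-\a p}$.

Since $\int Q_j\le|\s_j|$, the measure $\tilde\s=\s+\sum Q_j$ is in $\M$ and $|\tilde\s|\le2|\s|$. Let $w=\sum w_{1,j}$. By \eqref{w1}, (P2) and the bounded overlap,
$$0\le w\le G\tilde\s,\qquad \s+c|\n w|^q-C_1F\le Lw\le\tilde\s\quad\text{ in }\O.$$
Hence $W=w+(C_1+1)V$ satisfies
$$LW\ge\s+c|\n w|^q+LV\ge\s+c_1|\n W|^q,$$
with $c_1=c_1(A)>0$. By (P1), $W$ is a potential. The required supersolution is $c_1^{1/(q-1)}W$.
\end{proof}

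\subsection{The subcritical case $q<2s$}
The following proposition holds for every $q>1$.

\begin{Proposition}\label{whit}
If $\s\in\M$, $\|\s\|_*\le1$ and $\langle\s\rangle\le1$, then $\Su(c\s)$ has an element, which has finite mass if $\s$ does.
\end{Proposition}
\begin{proof}
We use Lemma \ref{glue} with $r=d/8$, so that $F\le C_1F_\s$. Let $h=\K\s$ and $V=G[C_1F_\s+(h/d)^q]$. By Lemma \ref{lin}(b), (d) and $\langle\s\rangle\le1$, we have $V\le Ch$ and $|\n V|^q\le C(h/d)^q\le C\,LV$. Since $V\le CG\s$, Lemma \ref{lin}(c) shows that the mass of $V$ is at most $C|\s|$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $q<2s$]
Choose $\theta$ with $\sup_x[\mu]_{B(x,r_\theta(x))}\le1$, and then $t<\theta/2$ with $\langle\mu^t\rangle\le1$. If $B(x,d(x)/8)$ meets $\{d<t\}$, then $r_\theta(x)=d(x)/8$. So $\|\mu^t\|_*\le1$, and $\Su(c\mu^t)\ne\emptyset$ by Proposition \ref{whit}.

The measure $\mu-\mu^t$ has compact support. For this measure and $r=r_\theta$, the function $F$ in \eqref{F} is bounded. Lemma \ref{glue} applies with $V=M\chi_\O$, $M$ large, and $A=1$. Thus $\Su(c(\mu-\mu^t))\ne\emptyset$. The mean of the two supersolutions belongs to $\Su(\frac c2\mu)$.
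\end{proof}

\subsection{The critical case $q=2s$}
We start with an estimate valid for all $q\ge2s$. If $\Theta(\mu)<1$ and $\theta$ is small, Lemma \ref{glue} applies to $\s=\mu$ and $r=r_\theta$. In the second integral of \eqref{F} we have $r_\theta(y)\approx r_\theta(x)$ for $|x-y|<d(x)/2$. Elsewhere we use $r_\theta^\beta\le C$, which holds because $\beta\ge0$. This gives
\begin{equation}\label{F2}
F\le Cr_\theta^{-\a p}+Cd^{-2s}\le Cr_\theta^{-\a p},
\end{equation}
with $C$ independent of $\theta$.

\begin{proof}[Proof of \eqref{goal} for $q=2s$]
Let $\ell=\log\frac1{\theta\tilde d}\ge1$ and $V_0=\ell^p\chi_\O$. Then $r_\theta^{-\a p}\approx d^{-2s}\ell^p$ and $|\n V_0|^q\le Cd^{-2s}\ell^p$. We write
$$LV_0(x)=\kappa(x)V_0(x)+a_{N,s}\,\text{P.V.}\int_\O\frac{V_0(x)-V_0(y)}{|x-y|^{N+2s}}\,dy.$$
In $B(x,d(x)/2)$ we have $|D^2V_0|\le C\ell(x)^{p-1}d(x)^{-2}$. For all $y\in\O$,
$$V_0(y)-V_0(x)\le C\ell(x)^{p-1}\Big(1+\log^+\frac{d(x)}{d(y)}\Big)^p\le C\ell(x)^{p-1}\Big(1+\Big(\frac{d(x)}{d(y)}\Big)^{1/2}\Big).$$
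With \eqref{vol}, these bounds give, for small $\theta$,
$$LV_0\ge d^{-2s}\ell^{p-1}(c\ell-C)\ge\tfrac c2\,d^{-2s}\ell^p.$$
For $0<\e<1-s$ we have $V_0\le C(\theta,\e)\,G[d^{-2s-\e}]$, so $V_0$ is a potential. By \eqref{F2}, Lemma \ref{glue} applies with $V=CV_0$ and with $A$ independent of $\theta$.
\end{proof}

\subsection{The supercritical case $q>2s$}
Here \eqref{F2} reads $F\le C\theta^{-\a p}\kappa$. Lemma \ref{glue} applies with $V=C\theta^{-\a p}\chi_\O$ and $A=1$, since $\n V=0$ in $\O$. This proves \eqref{goal} and completes the proof of Theorem \ref{main}. \qed

\begin{Remark}
\
\begin{enumerate}
\item If $q>\frac{1+s}{2-s}$, then $\l^*\approx1/\Theta(\mu)$. Indeed, for $q<2s$ Lemma \ref{angle}(a) applied to $\mu^t$ gives $\Xi\le C\Theta$.
\item If $\mu$ has compact support, then $1/\l^*\approx\lim_{r\to0}\sup_x[\mu]_{B_r(x)}$ for every $q>1$.
\item If $f$ is slowly varying and $r\le d(x)/8$, then $[f]_{B_r(x)}\approx r^{\a p}f(x)$. Thus $0<\l^*<\infty$ for $f=d^{-\a p}$ when $\frac{1+s}{2-s}<q<2s$, and for $f=d^{-2s}(1+|\log d|)^p$ when $q=2s$. When $q>2s$, a slowly varying $f\in\M$ has $\l^*=\infty$ if $d^{2s}f$ is bounded, and $\l^*=0$ otherwise.
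\end{enumerate}
\end{Remark}

\section{Lebesgue data: existence for every $\l$}\label{sec5}

Let $m=\frac N{q'(2s-1)}$ if $q>p_*$, let $m>1$ be arbitrary if $q=p_*$, and let $m=1$ if $q<p_*$. In this section constants may depend on $m$.

\begin{Theorem}\label{leb}
Let $q>1$ and $\mu=f\in L^m(\O)$, with $f\ge0$ and $f\not\equiv0$. Then problem \eqref{P} has a minimal solution $u_\l$ for every $\l>0$. Moreover:
\begin{enumerate}
\item if $q\le2s$, then $u_\l\in W^{1,q}_0(\O)$ for every $\l>0$;
\item if $2s<q<\frac s{1-s}$, then $u_\l\in W^{1,q}_0(\O)$ whenever $\l\|f\|_{L^m(\O)}\le c$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By the Hardy--Littlewood--Sobolev and H\"older inequalities, $I$ is bounded from $L^p(B_\O)$ to $L^{pm'}(B_\O)$. Hence $[f]_B\le C\|f\|_{L^m(B)}$ for every ball $B\subset B_\O$, and $\Theta(f)=0$. By Lemma \ref{angle},
\begin{equation}\label{Lm}
\|f\|_*+\langle f\rangle\le C\|f\|_{L^m(\O)}\quad\text{ if }q<\frac s{1-s}.
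\end{equation}
Applying this to $f\chi_{\{d<t\}}$, we get $\Xi(f)=0$. By Theorem \ref{main}, $\l^*=\infty$.

For (1) and (2) it suffices to find an element of $\Su(\l f)$ with finite mass. Indeed, $u_\l$ lies below it. By Lemma \ref{lin}(c), $\int d^{-2s}u_\l<\infty$ and $u_\l$ has finite mass. The second fact gives $u_\l\in W^{1,q}(\O)$. The first forces the trace to vanish, because $2s>1$.

By \eqref{Lm} and Proposition \ref{whit}, such an element exists if $q<\frac s{1-s}$ and $\l\|f\|_{L^m}\le c$. This proves (2).

Let $q\le2s$. Choose $M$ such that $2\l\|(f-M)^+\|_{L^m}\le c$. By convexity, it remains to find a supersolution of finite mass for the constant datum $2\l M$. Fix $b\in(s,1)$ and let $v=G[\tilde d^{-b}]$. This function is smooth in $\O$ and has finite mass. By Lemma \ref{lin},
$$v\approx d^{2s-b},\qquad|\n v|\le Cv/d,\qquad Lv\ge c\,d^{-2s}v.$$
Let $\phi(t)=\e\log(1+At)$ for $t\ge0$, so that $t\phi'(t)\le\min\{\e,\phi(t)\}$. Keeping in \eqref{conc} only the integral over $\ren\setminus\O$, we find
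$$L\phi(v)\ge\phi'(v)Lv+\kappa\big(\phi(v)-v\phi'(v)\big)\ge c_1d^{-2s}\phi(v).$$
Since $q\le2s$, we also have $|\n\phi(v)|^q\le C\e^{q-1}d^{-2s}\phi(v)$. So for a small $\e$, independent of $A$,
$$L\phi(v)-|\n\phi(v)|^q\ge\tfrac12c_1\e\,d^{-2s}\log(1+cAd^{2s}).$$
The right side tends to infinity uniformly in $\O$ as $A\to\infty$. Finally $\phi(v)\le\e Av$, so $\phi(v)$ is a potential of finite mass.
\end{proof}

\begin{Remark}
For $q>p_*$ the exponent $m$ is optimal. Let $x_0\in\O$ and $f=|x-x_0|^{-b}$ with $\a p\le b<N$. By Lemma \ref{trace}(a), $[f]_{B_r(x_0)}\ge cr^{\a p-b}$. If $b>\a p$, then $\l^*=0$, so existence fails in every $L^{m_1}(\O)$ with $m_1<m$. If $b=\a p$, then $\l^*<\infty$, so $L^m$ cannot be replaced by the Marcinkiewicz space with the same exponent.
\end{Remark}

\section{A nonexistence result}\label{sec6}

The restriction $q\le2s$ in Theorem \ref{leb}(1) is also optimal. The proof adapts the test function argument of the local case \cite{AlP}. See \cite{QR} for the loss of boundary conditions in the parabolic problem.

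\begin{Theorem}\label{non}
Let $q>2s$ and $\mu\in\M$, $\mu\ne0$. If $\l$ is large, then no solution of \eqref{P} belongs to $W^{1,1}_0(\O)$.
\end{Theorem}
\begin{proof}
Let $u=G\omega\in W^{1,1}_0(\O)$ be a solution. Since $\a(p-1)=1-\beta<1$, we can fix $0<b_0<1<b_1<1+\beta$ such that $e:=(2s-b_0)(p-1)<1$. For $\e\in(0,1)$ let
$$W=d^{-b_0}(d+\e)^{b_0-b_1}.$$
This function is integrable, and slowly varying uniformly in $\e$. By Lemmas \ref{lin}(b) and \ref{KO},
$$X:=\int_\O d^{2s}W\,d\omega\le C\int_\O uW\le C\int_\O u^*W<\infty.$$
We have $\int_t^\infty\tau^{-b_0}(\tau+\e)^{b_0-b_1}d\tau\le C(t+\e)^{1-b_1}$. As $u$ has zero trace, integration along the normals near $\partial\O$ and the Poincar\'e inequality give
$$\int_\O uW\le C\int_\O|\n u|(d+\e)^{1-b_1}.$$
By H\"older's inequality and $|\n u|^q\le\omega$, the right side is at most
$$CX^{1/q}\Big(\int_\O d^{-e}(d+\e)^{e+\beta-b_1}\Big)^{1/p}.$$
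The last integrand is bounded by $C(d^{-e}+d^{\beta-b_1})\in L^1(\O)$. Hence $X\le C$, independently of $\e$ and $u$. Letting $\e\to0$, we obtain $\l\int_\O d^{2s-b_1}d\mu\le C$.
\end{proof}

\section{Some open problems}

\begin{enumerate}
\item Theorem \ref{main} says nothing about $\l=\l^*$ when $0<\l^*<\infty$. The proof of Theorem \ref{perron} uses the inequality $\l<\l'$, and we do not know whether a supersolution for $\l^*$ always gives a solution.
\item For small $\l$, the solutions constructed in \cite{AP} have a gradient with higher, weighted, integrability. We have not studied whether the minimal solution keeps this property for all $\l$.
\item The arguments of Section \ref{sec3} are local, while Section \ref{sec4} depends on \eqref{green}. It would be interesting to find the form of $\Theta$ and $\Xi$ in Lipschitz domains and for more general kernels.
\end{enumerate}

\end{document}
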